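\documentclass{amsart}

\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Si}{\mathcal S}
\newcommand{\Reg}{\mathcal R}
\newcommand{\Mass}{\mathbf M}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\title[Order gaps in all dimensions]{Order Gaps for Harmonic Maps into Euclidean Buildings in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

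\begin{document}

\begin{abstract}
We prove that a homogeneous harmonic map of order $\alpha<2$ into an $N$-dimensional CAT(0) space depends on a number of variables bounded in terms of $N$ and $\alpha$ alone. For two-dimensional Euclidean buildings with Coxeter number $h\geq4$, this determines the order gap of Gromov and Schoen for domains of every dimension: the order is $1$ or at least $1+\frac1h$, and this is sharp. For trees it excludes all orders between $\frac32$ and the golden ratio. For buildings of arbitrary type we show that the gap is at least $c/h$, where $c$ depends only on the smaller of the domain dimension and twice the rank.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the values that the order of a harmonic map into a Euclidean building can take when the domain has arbitrary dimension. We show that a tangent map of order less than $2$ sees only boundedly many directions of the domain. For buildings of rank one and two, we use this to identify the bottom of the order spectrum.

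The starting point is the order gap of Gromov and Schoen \cite{GS}: for a harmonic map into a locally finite building, the order at a point is $1$ or at least $1+\epsilon$. The gap underlies their regularity theorem, and through it their proof of $p$-adic superrigidity. It was extended to $\R$-trees by Sun \cite{Sun} and to all Euclidean buildings by Breiner, Dees and Mese \cite{BDM}. These results give no value for $\epsilon$, which is allowed to depend on the dimension $n$ of the domain.

For $n=2$, Breiner and Dees \cite{BD} recently showed that all orders have the form $\frac mk$, where $k$ divides the order of the Weyl group. They also describe the obstacles to a higher-dimensional result. A homogeneous map can then have singular points on the unit sphere, and its restriction to the sphere no longer solves an ordinary differential equation.

For $n\geq3$, explicit information has come from the optimal partition problem, where the target is a tree. Soave and Terracini \cite{ST} proved that the smallest order above $1$ is $\frac32$. Ognibene and Velichkov \cite{OV} proved that no order lies in $(\frac32,\frac32+\delta_n)$, for an unspecified $\delta_n>0$. We know of no explicit gap for an irreducible building of rank at least two when $n\geq3$. The parallel problem for $Q$-valued $C^1$ harmonic functions is recorded as open for $n,Q\geq3$ by Stanbury \cite[Remark 1.5]{St}.

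For a finite reflection group $W$, let $h$ be the largest degree of a basic invariant. If $W$ is irreducible, this is its Coxeter number. Thus $h=3,4,6$ for the types $A_2,B_2,G_2$. Put
\[
\alpha_1=\tfrac12\big(1+\sqrt5\big)=1.618\ldots,\qquad
\alpha_2=\tfrac12\Big(1+\sqrt{7-2\sqrt5}\,\Big)=1.294\ldots.
\]

\begin{theorem}\label{thm:gap}
Let $\Omega$ be a connected Riemannian domain of dimension $n$, and let $X$ be a Euclidean building of type $W$ and dimension $N$, locally finite or not. Let $u:\Omega\to X$ be a nonconstant harmonic map, and suppose that $\alpha=\Ord^u(x_0)>1$.
\begin{enumerate}
\item If $N=2$ and $\alpha<\alpha_2$, then $\alpha=1+\frac kh$ for some $k\in\N$. In particular, if $N=2$ and $h\geq4$, then always $\alpha\geq1+\frac1h$.
\item If $N=1$ and $\alpha<\alpha_1$, then $\alpha=\frac32$.
\item For every $W$ we have $\alpha\geq1+c_\nu/h$, where $\nu=\min\{n,2N\}$ and $c_\nu>0$ depends only on $\nu$.
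\end{enumerate}
If $N\le 2$ and $\alpha<\alpha_N$, every tangent map at $x_0$ depends on only two variables.
\end{theorem}

The order $1+\frac1h$ is attained in the cone over any thick irreducible spherical building (Proposition \ref{prop:sharp}). So the gap in (1) is sharp for $h\ge4$, and (3) is sharp up to the constant $c_\nu$. Part (2) shows that the constant $\delta_n$ of \cite{OV} can be taken to be $\frac12(\sqrt5-2)$ in every dimension. We do not obtain the exact gap for type $A_2$, where our bound is $\alpha_2$ in place of the expected $\frac43$, nor in rank three and higher.

The main ingredient does not require the target to be a building.

\begin{theorem}\label{thm:var}
Let $X$ be a complete CAT(0) space of geometric dimension at most $N$, and let $u:B_1\subset\R^n\to X$ be a homogeneous harmonic map of order $\alpha<2$. Then $u$ factors through the orthogonal projection onto a linear subspace of dimension
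\[
m\leq N\max\{4,(2-\alpha)^{-2}\}.
\]
If $\alpha<\frac32$, then also $m\leq N/(3-2\alpha)$.
\end{theorem}

The threshold $2$ cannot be raised, since a harmonic quadratic polynomial can depend on all $n$ variables. Let $\mathcal O_n(W)$ denote the set of orders of harmonic maps from $n$-dimensional domains into buildings of type $W$.

\begin{corollary}\label{cor:stable}
For $0<\delta\leq\frac12$, the set $\mathcal O_n(W)\cap[1,2-\delta]$ is the same for all $n\geq N/\delta^2$.
\end{corollary}

The proof of Theorem \ref{thm:var} never examines the singular set. The pullback metric of $u$ is a field of nonnegative matrices which is subharmonic, grows slowly, and has rank at most $N$. The first two properties keep it close to its average, and the third then limits the rank of the average. Playing a pointwise rank against an averaged one is familiar from the dimension bounds of Colding--Minicozzi \cite{CM} and Li \cite{Li}. Our use of positivity is modelled on the linear programming bounds of Delsarte, Goethals and Seidel \cite{DGS}.

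The paper is organized as follows.
\begin{enumerate}
\item Section \ref{sec:prelim} collects the results we quote and reduces Theorem \ref{thm:gap} to homogeneous maps.
\item Section \ref{sec:tensor} gives the properties of the pullback metric and treats maps of two variables.
\item Section \ref{sec:count} proves Theorem \ref{thm:var} and parts (1) and (2) of Theorem \ref{thm:gap}.
\item Section \ref{sec:general} proves part (3), by combining an inequality of Serre with the isoperimetric inequality.
\item Section \ref{sec:rem} contains the examples showing sharpness, and a question.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{CAT(0) spaces and buildings}
All CAT(0) spaces are complete. By Kleiner \cite[Theorem A]{Kl}, the {\bf geometric dimension} of such a space $X$ is the supremum of those $k$ with the following property: there are subsets $S_j\subset X$ and numbers $R_j\to0$ such that $R_j^{-1}S_j$ converges to the unit ball of $\R^k$ in the Gromov--Hausdorff sense.

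Euclidean buildings are understood in the sense of Kleiner and Leeb \cite{KL}. A building of type $W\subset O(N)$ is a CAT(0) space of geometric dimension $N$. It is covered by apartments, which are the images of isometric charts $\iota:\R^N\to X$. Any two charts differ on their overlap by an affine isometry with linear part in $W$. By Chevalley's theorem, the $W$-invariant polynomials are generated by $N$ homogeneous ones, and their only common zero in $\C^N$ is the origin. Their degrees are the {\bf degrees} of $W$; see \cite[Chapter 3]{Hum}.

\subsection{Harmonic maps}
Harmonic means locally energy minimizing in the sense of Korevaar and Schoen \cite{KS}. Such maps are locally Lipschitz, and the Dirichlet problem has a unique solution \cite[Section 2]{KS}. We use three further facts about maps on Euclidean domains.

First, if $u_0,u_1$ are harmonic, then $d(u_0,u_1)$ is subharmonic. Indeed, $(u_0,u_1)$ is harmonic into $X\times X$, the function $d$ is convex there, and continuous convex functions of harmonic maps are subharmonic \cite[Theorem 2]{Fu}.

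Second, if $v$ is harmonic on $D$, then $(x,y)\mapsto v(x)$ is harmonic on $D\times D'$. This follows by applying Fubini's theorem to a competitor.

Third, a locally Lipschitz map $u$ into $X$ has a {\bf pullback tensor} $G$. This is a locally bounded measurable field of nonnegative symmetric matrices such that, for almost every $x$,
\begin{equation}\label{eq:metdiff}
d(u(y),u(z))=G(x)(y-z,y-z)^{1/2}+o(|y-x|+|z-x|);
\end{equation}
see \cite{Ki} and \cite[Section 2.3]{KS}. The energy density is $|\nabla u|^2=\tr G$.

Suppose now that $X$ is a building. A point is {\bf regular} if $u$ maps some neighborhood of it into one apartment. Near such a point $u=\iota\circ v$, with $v$ an ordinary harmonic map into $\R^N$. We call $v$ a {\bf local representative} of $u$. Its differential is determined up to the action of $W$. We write $\Reg(u)$ for the set of regular points and $\Si(u)$ for its complement.

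\begin{theorem}[{\cite[Theorem 6.4]{GS}, \cite[Theorem 1.1 and Section 7]{BDM}}]\label{thm:reg}
Let $u$ be a harmonic map from an $n$-dimensional domain into a Euclidean building. Then $\Si(u)$ is closed and has Hausdorff dimension at most $n-2$. For each compact subdomain $\Omega_1$ there are Lipschitz functions $0\leq\psi_i\leq1$, each vanishing near $\Si(u)\cap\Omega_1$, such that $\psi_i\to1$ pointwise on $\Reg(u)$ and
\[
\int_{\Omega_1}|\nabla\nabla u|\,|\nabla\psi_i|\to0 .
\]
\end{theorem}

\subsection{Order and tangent maps}
For a nonconstant harmonic map $u$ and a point $x_0$, set
\[
E(r)=\int_{B_r(x_0)}|\nabla u|^2,\qquad I(r)=\int_{\partial B_r(x_0)}d^2(u,u(x_0)).
\]
The {\bf order} of $u$ at $x_0$ is $\Ord^u(x_0)=\lim_{r\to0}rE(r)/I(r)$, and it is at least $1$ \cite[Section 2]{GS}.

\begin{definition}
A nonconstant harmonic map $u:B_1\subset\R^n\to X$ is {\bf homogeneous of order $\alpha$} if, with $x_0=0$, we have $rE(r)/I(r)=\alpha$ for all $r\in(0,1)$.
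\end{definition}

Such a map sends radial segments to geodesics, and
\begin{equation}\label{eq:rays}
d(u(sx),u(0))=s^\alpha d(u(x),u(0)),\qquad 0<s<1;
\end{equation}
see \cite[Lemma 3.2]{GS} and \cite[Remark 2.11]{BDM}.

Let $u$ be a nonconstant harmonic map from an $n$-dimensional Riemannian domain into a building of type $W$. Rescaling at $x_0$ produces a {\bf tangent map}. It is a homogeneous harmonic map of order $\Ord^u(x_0)$ from $B_1\subset\R^n$ into a building of type $W$; see \cite[Section 3]{GS}, \cite[Section 2]{BDM} and \cite[Section 2.5]{BD}. It is therefore enough to prove Theorem \ref{thm:gap} for homogeneous maps, with $x_0=0$.

\section{The pullback tensor of a homogeneous map}\label{sec:tensor}

In this section and the next two, $u:B_1\subset\R^n\to X$ is a homogeneous harmonic map of order $\alpha$ into a CAT(0) space of geometric dimension at most $N$. We write
\[
\beta=\alpha-1 .
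\]

\begin{lemma}\label{lem:G}
After modification on a null set, $G$ extends to a field on $\R^n$ which is homogeneous of degree $2\beta$. Its rank is at most $N$ almost everywhere. For every $v\in\R^n$, the function $G(v,v)^{1/2}$ is subharmonic in the sense of distributions.
\end{lemma}

\begin{proof}
Let $0<s<1$. By \eqref{eq:rays} and triangle comparison,
\[
d(u(sx),u(sy))\leq s^\alpha d(u(x),u(y)).
\]
Hence $G(sx)\leq s^{2\beta}G(x)$ as quadratic forms, for almost every $x$. On the other hand, \eqref{eq:rays} shows that $E(r)=\alpha I(r)/r$ is a constant multiple of $r^{n+2\beta}$. So the traces of $G(sx)$ and $s^{2\beta}G(x)$ have the same integral over $B_r$, and the inequality is an equality almost everywhere. This gives the homogeneous extension.

Suppose that \eqref{eq:metdiff} holds at $x$ and that $G(x)$ has rank $k$. Take small ellipsoids about $x$ in a $k$-plane complementary to $\ker G(x)$. Their images, after rescaling, converge to the unit ball of $\R^k$. Hence $k\leq N$.

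Finally, the functions $t^{-1}d(u(x+tv),u(x))$ are subharmonic and locally uniformly bounded. As $t\downarrow0$ they converge to $G(v,v)^{1/2}$ almost everywhere. This proves subharmonicity in $B_1$, and by homogeneity in $\R^n$.
\end{proof}

Let $\overline G=\fint_{\Sp^{n-1}}G$, let $V=(\ker\overline G)^\perp$, and let $m=\dim V$. We call $m$ the {\bf number of variables} of $u$.

\begin{lemma}\label{lem:reduce}
We have $u=\bar u\circ\pr_V$, where $\bar u=u|V\cap B_1$ is a homogeneous harmonic map of order $\alpha$ with $m$ variables. If $\alpha>1$, then $m\geq2$.
\end{lemma}

\begin{proof}
If $v\in\ker\overline G$, then $G(v,v)=0$ almost everywhere. As $u$ is locally Lipschitz, it is constant on segments parallel to $v$. Thus $u=\bar u\circ\pr_V$.

Let $D$ be a ball compactly contained in $V\cap B_1$, and let $u'$ be the minimizer on $D$ with the boundary values of $\bar u$. Then $d(u,u'\circ\pr_V)$ is subharmonic near $D$ and does not depend on the $V^\perp$ variables. So $d(\bar u,u')$ is subharmonic on $D$ with zero boundary values, and $\bar u=u'$. Hence $\bar u$ is harmonic.

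The pullback tensor of $\bar u$ is the restriction of $G$. By scaling, the ratio $rE(r)/I(r)$ for $\bar u$ is constant, and by \eqref{eq:rays} the constant is $\alpha$. If $m=1$, then $\bar u$ is a constant speed geodesic and $\alpha=1$.
\end{proof}

For the rest of the section, $X$ is a building of type $W$.

\begin{lemma}\label{lem:euler}
Every local representative $v$ of $u$ satisfies $(x\cdot\nabla)Dv=\beta\,Dv$.
\end{lemma}

\begin{proof}
By continuity we may work away from the origin. Write $R=x\cdot\nabla$. By \eqref{eq:rays}, $v$ maps radial segments into lines with speed proportional to $r^{\alpha-1}$, so $R^2v=\alpha Rv$. Therefore $v=v_\alpha+v_0$, where $v_\alpha=\alpha^{-1}Rv$ is locally homogeneous of degree $\alpha$ and $v_0$ is locally homogeneous of degree $0$. The three terms of
\[
\tr G=|Dv_\alpha|^2+2\langle Dv_\alpha,Dv_0\rangle+|Dv_0|^2
\]
have the distinct degrees $2\beta$, $\beta-1$ and $-2$. Since $\tr G$ has degree $2\beta$, we get $Dv_0=0$.
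\end{proof}

The next statement is a slightly more precise form of the theorem of \cite{BD}. The holomorphic differentials in its proof are standard in the theory of harmonic maps to buildings; see for instance \cite{KNPS}.

\begin{proposition}\label{prop:two}
If $m=2$, then $d\beta$ is an integer for some degree $d$ of $W$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:reduce} we may assume that $n=2$. Let $P$ be a basic invariant, of degree $d$. Then $q=P(\partial_zv)$ does not depend on the local representative $v$, and it is holomorphic on $\Reg(u)$. It is locally bounded in $B_1$, and $\Si(u)$ has dimension $0$, so $q$ extends holomorphically to $B_1$.

Lemma \ref{lem:euler} gives $zq'=d\beta q$. Hence $q=0$ or $d\beta$ is an integer. Since $\partial_zv$ does not vanish identically, $q\neq0$ for at least one basic invariant.
\end{proof}

\section{Counting variables}\label{sec:count}

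We return to a general CAT(0) target. By Lemma \ref{lem:reduce} we may assume that $n=m$, so that $\overline G$ is invertible. We also assume $m\geq2$, as otherwise there is nothing to prove. Define
\[
K=\overline G^{-1/2}\,G\,\overline G^{-1/2}.
\]
Then $K$ is nonnegative, has all the properties listed in Lemma \ref{lem:G}, and has mean value the identity on $\Sp^{m-1}$.

Write $A:B=\tr(AB)$ and $|A|^2=A:A$. We will repeatedly use that $A:B\geq0$ for nonnegative $A$ and $B$. With averages taken over $\Sp^{m-1}$, set
\[
\kappa=\fint|K|^2,\qquad\omega=\fint K(x):K(-x)\geq0,\qquad\lambda=\beta(\beta+m-2).
\]
The rank bound enters through the inequality
\begin{equation}\label{eq:rank}
\kappa\geq\frac1N\fint(\tr K)^2\geq\frac{m^2}N .
\end{equation}

\begin{lemma}\label{lem:sphere}
We have
\begin{align}
2\lambda\kappa&\geq(m-1)(\kappa-m),\label{eq:first}\\
4\lambda\kappa&\geq(3m-1)\kappa+(m+1)\omega-4m^2.\label{eq:second}
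\end{align}
\end{lemma}

\begin{proof}
Fix $v\in\R^m$ and let $\varphi=K(v,v)^{1/2}$. It is subharmonic and homogeneous of degree $\beta$. So $\Delta\varphi+\lambda\varphi\geq0$ weakly on the sphere, where $\Delta$ is the spherical Laplacian. It follows that $e^{t\Delta}\varphi\geq e^{-\lambda t}\varphi$ almost everywhere for $t>0$. By the Cauchy--Schwarz inequality,
\[
e^{t\Delta}(\varphi^2)\geq(e^{t\Delta}\varphi)^2\geq e^{-2\lambda t}\varphi^2 .
\]
Letting $v$ run through a countable dense set, we find that the matrix $e^{t\Delta}K-e^{-2\lambda t}K$ is nonnegative almost everywhere. Its product with $K$ therefore has nonnegative trace.

Expand $K=\sum_\ell K_\ell$ in spherical harmonics. Put $k_\ell=\fint|K_\ell|^2$ and $\mu_\ell=\ell(\ell+m-2)$. We have shown that $\sum_\ell e^{-t\mu_\ell}k_\ell\geq e^{-2\lambda t}\kappa$. Subtract this from $\sum_\ell k_\ell=\kappa$, divide by $t$, and let $t\to0$. By Fatou's lemma,
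\begin{equation}\label{eq:spec}
\sum_\ell\mu_\ell k_\ell\leq2\lambda\kappa .
\end{equation}

Now $k_0=m$, and $\mu_\ell\geq m-1$ for $\ell\geq1$. This gives \eqref{eq:first}. Moreover $\mu_\ell\geq2m$ for $\ell\geq2$. The sums of $k_\ell$ over odd and over even $\ell$ are $\frac12(\kappa-\omega)$ and $\frac12(\kappa+\omega)$ respectively. Hence
\[
2\lambda\kappa\geq(m-1)\frac{\kappa-\omega}2+2m\Big(\frac{\kappa+\omega}2-m\Big),
\]
which is \eqref{eq:second}.
\end{proof}

To reach all orders below $2$, we compare $K$ at pairs of points that need not be antipodal. This is easiest with the Gaussian measure.

\begin{proof}[Proof of Theorem \ref{thm:var}]
Since $\beta<1$, we have $\lambda\leq\beta(m-1)$. So \eqref{eq:first} and \eqref{eq:rank} give $2\beta\geq1-N/m$. For $\beta<\frac12$ this says that $m\leq N/(3-2\alpha)$.

Let $\gamma$ be the standard Gaussian measure on $\R^m$. Let $L$ be the constant multiple of $K$ for which $\int L\,d\gamma$ is the identity. Denote by $l_j$ the squared $L^2(\gamma)$ norm of the component of degree $j$ in the Hermite expansion of $L$, and put $\Lambda=\sum_jl_j$. Then $l_0=m$, and $\Lambda\geq m^2/N$ as in \eqref{eq:rank}. By Mehler's formula, for $-1\leq s\leq1$,
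\[
f(s):=\iint L(x):L\big(sx+\sqrt{1-s^2}\,y\big)\,d\gamma(y)\,d\gamma(x)=\sum_jl_js^j .
\]

Let $0<s<1$. Each function $L(v,v)$ is subharmonic, so the sub-mean value inequality gives
\[
\int L\big(sx+\sqrt{1-s^2}\,y\big)\,d\gamma(y)\geq L(sx)=s^{2\beta}L(x)
\]
as quadratic forms, for almost every $x$. Hence $f(s)\geq s^{2\beta}\Lambda$. Letting $s\to1$ as in the proof of \eqref{eq:spec}, we obtain $\sum_jjl_j\leq2\beta\Lambda$. In particular $l_1+2(\Lambda-l_0-l_1)\leq2\beta\Lambda$, that is,
\begin{equation}\label{eq:gauss1}
2(1-\beta)\Lambda\leq2l_0+l_1 .
\end{equation}

The integrand defining $f$ is nonnegative. For $0<t\leq1$, the inequality $f(-t)\geq0$ gives $tl_1\leq l_0+t^2(\Lambda-l_0-l_1)$, that is,
\begin{equation}\label{eq:gauss2}
l_1\leq\frac{1-t}t\,l_0+\frac t{1+t}\,\Lambda .
\end{equation}
Put $q=t/(1+t)$, which can be any number in $(0,\frac12]$. Combining \eqref{eq:gauss1} and \eqref{eq:gauss2}, we get
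\[
q\,(2-2\beta-q)\,\Lambda\leq l_0=m .
\]
If $\beta\geq\frac12$, take $q=1-\beta$; since $\Lambda\geq m^2/N$, this gives $m\leq N/(1-\beta)^2$. If $\beta\leq\frac12$, take $q=\frac12$, which gives $m\leq4N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Adding idle variables shows that $\mathcal O_n(W)$ increases with $n$. Conversely, pass to a tangent map and apply Theorem \ref{thm:var} and Lemma \ref{lem:reduce}. Every order in $[1,2-\delta]$ is then realized on a domain of dimension at most $N/\delta^2$.
\end{proof}

For $N\leq2$, Lemma \ref{lem:sphere} is strong enough to leave only two variables.

\begin{proposition}\label{prop:low}
If $N\in\{1,2\}$ and $\alpha<\alpha_N$, then $m\leq2$.
\end{proposition}

\begin{proof}
Suppose that $m\geq3$. From \eqref{eq:second}, \eqref{eq:rank} and $\omega\geq0$ we obtain
\begin{equation}\label{eq:linear}
\lambda=\beta(\beta+1)+(m-3)\beta\geq\tfrac14(3m-1)-N .
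\end{equation}

Let $N=1$. The assumption $\alpha<\alpha_1$ means that $\beta(\beta+1)<1$, and then $\beta<\frac34$. The right side of \eqref{eq:linear} is $1+\frac34(m-3)$, a contradiction.

Let $N=2$. The assumption $\alpha<\alpha_2$ means that $\beta(\beta+1)<\frac12(3-\sqrt5)$. In particular $\beta(\beta+1)<0.39$ and $\beta<0.3$. The right side of \eqref{eq:linear} is $\frac34(m-3)$, which is a contradiction if $m\geq4$.

There remains the case $N=2$, $m=3$. Put $c=4-2\lambda$, so that $c>1+\sqrt5$. Inequality \eqref{eq:second} reads
\begin{equation}\label{eq:18}
c\kappa+2\omega\leq18 .
\end{equation}
Let $a(x)\geq b(x)\geq0$ be the two largest eigenvalues of $K(x)$; the third is zero. Their means satisfy $\bar a+\bar b=3$. We have $K(x)\geq b(x)\Pi(x)$, where $\Pi(x)$ is the orthogonal projection onto a plane. Two planes in $\R^3$ share a line, so $\Pi(x):\Pi(-x)\geq1$. Thus $K(x):K(-x)\geq b(x)b(-x)$, and
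\begin{align*}
c\kappa+2\omega&\geq c\fint a^2+(c-2)\fint b^2+\fint\big(b(x)+b(-x)\big)^2\\
&\geq c\,\bar a^2+(c+2)\,\bar b^2\geq9\Big(\frac1c+\frac1{c+2}\Big)^{-1}.
\end{align*}
The last expression increases with $c$ and equals $18$ at $c=1+\sqrt5$. This contradicts \eqref{eq:18}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}, parts (1) and (2)]
Let $u$ be a tangent map with $1<\alpha<\alpha_N$. By Proposition \ref{prop:low} and Lemma \ref{lem:reduce} we have $m=2$, which is the last assertion of the theorem. By Proposition \ref{prop:two}, $d\beta$ is an integer for some degree $d$ of $W$.

If $N=1$, then $d\leq2$ and $0<\beta<1$, so $\beta=\frac12$. If $N=2$, the degrees lie in $\{1,2,h\}$ and $0<\beta<\frac12$, so $d=h$. Finally, $1+\frac1h<\alpha_2$ when $h\geq4$.
\end{proof}

\section{Buildings of arbitrary type}\label{sec:general}

In this section $X$ is a building of type $W$, and $C$ denotes constants depending only on $n$. We will prove the following.

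\begin{proposition}\label{prop:general}
If $n\geq3$ and $0<\beta<1$, then $\beta h\geq1/C$.
\end{proposition}

The idea is to view the gradient of $u$ as a map on a cover of the domain, and to study the fibers of pairs of its components. Serre's inequality shows that these fibers are small on average if $\beta h$ is small. The isoperimetric inequality shows that small fibers cannot account for the energy. The second step uses that $|\nabla^2f|^2$ agrees with a null Lagrangian when $f$ is harmonic. A null Lagrangian is used in a related setting in \cite{St}. The strategy was suggested by Hino's bound on martingale dimension \cite{Hino}.

\subsection{The gradient as a single-valued map}
Decompose $\R^N$ into irreducible representations of $W$. Since $u$ is nonconstant, the differential of some local representative has a nonzero component in one of the summands. Choose a unit vector $\xi$ in this summand whose orbit has the least possible cardinality $Q$. Then
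\begin{equation}\label{eq:Q}
Q\leq8h .
\end{equation}
Indeed, a trivial summand has $Q=1$. There is an orbit of size $j+1$ in type $A_j$, of size $2j$ in types $B_j$ and $D_j$, and of size $j$ in type $I_2(j)$. The Coxeter numbers of these types are $j+1$, $2j$, $2j-2$ and $j$. The types $E_6,E_7,E_8,F_4,H_3,H_4$ have orbits of sizes $27,56,240,24,12,120$ and Coxeter numbers $12,18,30,12,10,30$.

Let $M$ be the space of all germs, at points of $\Reg(u)$, of the vector fields $\nabla\langle g\xi,v\rangle$, where $g\in W$ and $v$ is a local representative. By unique continuation, the projection $p:M\to\Reg(u)$ is a covering with at most $Q$ sheets. We use $p$ to pull back the metric, the orientation, and all functions and forms. We put $M_r=p^{-1}(B_r)$.

Evaluation of germs defines a smooth map $F:M\to\R^n$ which is locally the gradient of a harmonic function. It is not identically zero, because the orbit of $\xi$ spans the chosen summand. Its derivative $H=DF$ is symmetric and trace free, and
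\[
\Delta F=0,\qquad(x\cdot\nabla)F=\beta F,\qquad|F|\leq|\nabla u|,\qquad|H|\leq|\nabla\nabla u| .
\]
The second identity is Lemma \ref{lem:euler}. By Theorem \ref{thm:reg}, almost every ray from the origin misses $\Si(u)\setminus\{0\}$. Hence $\int_{M_r}|F|^2$ is a positive multiple of $r^{n+2\beta}$. Set
\[
e=\int_{M_{3/4}}|F|^2>0,\qquad w_r=(r^2-|x|^2)_+ .
\]

\begin{lemma}\label{lem:parts}
Let $0<r\leq\frac34$. Then $\int_Mw_r|H|^2=2\beta\int_{M_r}|F|^2$. For every $\phi\in C^1(\R^n)$ and every index $a$,
\begin{equation}\label{eq:parts}
\int_Mw_r\,\nabla(\phi(F))\cdot\nabla F_a=2\beta\int_{M_r}\phi(F)F_a .
\end{equation}
\end{lemma}

\begin{proof}
Take $\psi_i$ from Theorem \ref{thm:reg}, with $\Omega_1=\overline B_{3/4}$. Test $\Delta F_a=0$ with the compactly supported Lipschitz function $\psi_iw_r\phi(F)$. Since $\nabla w_r\cdot\nabla F_a=-2\beta F_a$ on $M_r$, we get
\[
\int_M\psi_iw_r\nabla(\phi(F))\cdot\nabla F_a=2\beta\int_{M_r}\psi_i\phi(F)F_a-\int_Mw_r\phi(F)\nabla\psi_i\cdot\nabla F_a .
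\]
The last term tends to zero, as $F$ is bounded on $M_r$. Taking $\phi(F)=F_a$ and using Fatou's lemma shows that $w_r|H|^2$ is integrable. Dominated convergence now gives \eqref{eq:parts}. The first identity follows by taking $\phi(F)=F_a$ again and summing over $a$.
\end{proof}

\subsection{The fibers}
Fix indices $a<b$. Let $Y=(Y_1,Y_2)=(F_a,F_b)$ and $J=|dY_1\wedge dY_2|$. For $y\in\R^2$, the set $\Gamma_y=\{Y=y,\ J>0\}$ is an oriented submanifold of $M$ of dimension $k=n-2$. Define
\[
\mu(y)=\int_{\Gamma_y}w_{3/4}\,d\mathcal H^k .
\]

\begin{lemma}\label{lem:mu}
We have $\int_{\R^2}\mu\leq\beta e$ and $\int_{\R^2}\mu^2\leq C\beta^2Qe$.
\end{lemma}

\begin{proof}
The first bound follows from the coarea formula, the inequality $J\leq\frac12|H|^2$, and Lemma \ref{lem:parts}.

For the second we use Serre's inequality \cite[Theorem 2.3]{Serre}. It states that a smooth, compactly supported field $A$ of nonnegative symmetric $2\times2$ matrices on $\R^2$ satisfies
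\begin{equation}\label{eq:serre}
\int\det A\leq\frac1{4\pi}\Big(\int|\Div A|\Big)^2 .
\end{equation}

Let $A_{ij}$ be the image under $Y$ of the measure $w_{3/4}\nabla Y_i\cdot\nabla Y_j\,dx$ on $M$. Then $A$ is a finite, compactly supported measure with values in the nonnegative matrices. By \eqref{eq:parts}, $\Div A$ is a measure of total variation at most $2\beta\int_{M_{3/4}}|Y|$. By the coarea formula, $A$ dominates the measure with density
\[
A'_{ij}(y)=\int_{\Gamma_y}w_{3/4}\,\frac{\nabla Y_i\cdot\nabla Y_j}J\,d\mathcal H^k .
\]

The matrix $(\nabla Y_i\cdot\nabla Y_j)/J$ has determinant $1$. On nonnegative $2\times2$ matrices, $\sqrt{\det}$ is monotone, concave and homogeneous of degree one. Therefore $\sqrt{\det(A*\rho)}\geq\mu*\rho$ for every mollifier $\rho$. Apply \eqref{eq:serre} to $A*\rho$ and let $\rho$ concentrate. This gives
\[
\int\mu^2\leq\frac{\beta^2}\pi\Big(\int_{M_{3/4}}|Y|\Big)^2\leq\frac{\beta^2}\pi\,Q\,|B_1|\,e .\qedhere
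\]
\end{proof}

For almost every $y$, pushing $\Gamma_y\cap M_{1/2}$ forward by $p$ gives an integer rectifiable $k$-current $T_y$ in $B_{1/2}$. Its mass satisfies $\Mass(T_y)\leq4\mu(y)$. By the coarea formula, for bounded functions $\phi$ and bounded $k$-forms $\sigma$,
\begin{equation}\label{eq:slice}
\int_{\R^2}\phi(y)\,T_y(\sigma)\,dy=\int_{M_{1/2}}\phi(Y)\,dY_1\wedge dY_2\wedge\sigma .
\end{equation}

\begin{lemma}\label{lem:cycle}
For almost every $y$, the current $T_y$ has no boundary in $B_{1/2}$. Moreover, for every coordinate $k$-form $dx^I$,
\[
|T_y(w_{1/4}\,dx^I)|\leq C\mu(y)^{1+1/k}.
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth $(k-1)$-form with compact support in $B_{1/2}$, and let $\phi\in C_c^\infty(\R^2)$. Write $\phi\,dy_1\wedge dy_2=d\tau$ with $\tau$ a smooth $1$-form. By \eqref{eq:slice}, Stokes' theorem and Theorem \ref{thm:reg},
\[
\int\phi(y)\,T_y(d\zeta)\,dy=\lim_i\int_M\psi_i\,d(Y^*\tau\wedge d\zeta)=-\lim_i\int_Md\psi_i\wedge Y^*\tau\wedge d\zeta=0 .
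\]
Letting $\zeta$ run through a countable dense set proves the first claim.

For the second, write $T=T_y$ and $\sigma=w_{1/4}\,dx^I$. Since $|T(\sigma)|\leq\Mass(T)$, we may assume that $\Mass(T)<\frac18$. By slicing, there is $r\in(\frac14,\frac12)$ such that the restriction $T'$ of $T$ to $B_r$ is an integral current with $\Mass(\partial T')\leq4\Mass(T)$.

If $k=1$, then $\partial T'$ has integer multiplicities and mass less than $1$, so it vanishes; we put $R=0$. If $k\geq2$, the isoperimetric inequality \cite[4.2.10]{Fed} gives an integral current $R$ with $\partial R=\partial T'$ and
\[
\Mass(R)\leq C\Mass(T)^{k/(k-1)}\leq C\Mass(T)^{1+1/k}.
\]
In both cases, the isoperimetric inequality applied to the cycle $T'-R$ gives $T'-R=\partial S$ with $\Mass(S)\leq C\Mass(T)^{1+1/k}$. The form $\sigma$ is bounded and Lipschitz, and is supported in $B_r$. Hence
\[
|T(\sigma)|\leq|R(\sigma)|+|\partial S(\sigma)|\leq C\Mass(R)+C\Mass(S)\leq C\mu(y)^{1+1/k}.\qedhere
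\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Since $H$ is symmetric and trace free,
\[
|H|^2=-2\sum_{a<b}\big(H_{aa}H_{bb}-H_{ab}H_{ba}\big).
\]
Fix $a<b$ and let $I$ be the complementary multi-index. The corresponding summand is, up to sign, the density of $dF_a\wedge dF_b\wedge dx^I$. By \eqref{eq:slice}, Lemma \ref{lem:cycle}, H\"older's inequality and Lemma \ref{lem:mu},
\begin{align*}
\Big|\int_Mw_{1/4}\big(H_{aa}H_{bb}-H_{ab}H_{ba}\big)\Big|
&\leq C\int\mu^{1+1/k}\\
&\leq C\Big(\int\mu\Big)^{1-1/k}\Big(\int\mu^2\Big)^{1/k}\leq C\beta e\,(\beta Q)^{1/k}.
\end{align*}
On the other hand, Lemma \ref{lem:parts} gives
\[
\int_Mw_{1/4}|H|^2=2\beta\int_{M_{1/4}}|F|^2=2\cdot3^{-n-2\beta}\beta e\geq3^{-n-2}\beta e .
\]
Summing over $a<b$ and dividing by $\beta e$, we obtain $\beta Q\geq1/C$. Now use \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}, part (3)]
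Let $u$ be a tangent map with $\beta>0$. We may require $c_\nu\leq\frac14$, and so we may assume that $\beta\leq\frac14$. Theorem \ref{thm:var} then gives $m\leq2N$, so that $2\leq m\leq\nu$. If $m=2$, then $\beta\geq\frac1h$ by Proposition \ref{prop:two}. If $m\geq3$, apply Proposition \ref{prop:general} to the map $\bar u$ of Lemma \ref{lem:reduce}. The resulting constant depends only on $m$, and we take the least one over $m\leq\nu$.
\end{proof}

\section{Remarks}\label{sec:rem}

We first verify the claim of sharpness made in the introduction. In rank two, the construction below produces the familiar ordinary $(h+1)$-gon in a thick generalized $h$-gon.

\begin{proposition}\label{prop:sharp}
Let $X$ be the Euclidean cone over a thick spherical building $\Sigma$ of irreducible type $W$. For every $n\geq2$ there is a harmonic map $B_1\subset\R^n\to X$ of order $1+\frac1h$ at the origin.
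\end{proposition}

\begin{proof}
It is enough to treat $n=2$. Put $\alpha=1+\frac1h$. If $N=1$, send the three nodal sectors of $\operatorname{Re}z^{3/2}$ to three different rays of $X$ by the function $|\operatorname{Re}z^{3/2}|$. If $N\geq2$, we first construct a closed local geodesic in $\Sigma$ of length $2\pi\alpha$.

Split the simple reflections into two sets $J_0,J_1$ of pairwise commuting ones. The Coxeter plane \cite[Section 3.17]{Hum} meets the unit sphere in a great circle. This circle passes alternately, at intervals of $\pi/h$, through points whose stabilizers are conjugate to $\langle J_0\rangle$ and to $\langle J_1\rangle$. At each such point, the product of the commuting reflections reverses the circle. Call the points and directions of $\Sigma$ of these types \emph{admissible}.

The space of directions at an admissible point is the join of a sphere and of several discrete sets. By thickness, each of these sets has at least three elements. An admissible direction lies in the join of the discrete sets. It therefore belongs to a triple of pairwise antipodal admissible directions.

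Let $c$ be a geodesic of length $\pi-\pi/h$ from $x$ to $y$, issuing from an admissible point in an admissible direction. It also ends at an admissible point in an admissible direction. Complete its directions at $x$ and at $y$ to pairwise antipodal triples, by adding $a_1,a_2$ and $b_1,b_2$ respectively. Let $z_j$ be a point at distance $\pi/h$ from $y$ in the direction $b_j$. Then $c$ followed by $yz_j$ is a geodesic of length $\pi$.

The geodesics of length $\pi$ from $x$ to $z_j$ form a metric suspension of the space of directions at $x$ \cite[Lemma 3.6.1]{KL}. So one of them, $c_j$, has initial direction $a_j$, and it reaches $z_j$ antipodally to the segment $yz_j$. The curves $c_1$, $z_1y$, $yz_2$ and the reverse of $c_2$ form a closed local geodesic $\eta$ of length $2\pi+2\pi/h$.

Parametrize $\eta$ by arclength and set $u(re^{i\theta})=r^\alpha\eta(\alpha\theta)$. For all $N$, our map $u$ is, near each point other than $0$, an ordinary harmonic map into a flat convex subset of $X$. Its distance to the minimizer with the same boundary values is bounded, and is subharmonic on the punctured disc. So this distance vanishes, and $u$ is harmonic. Its order at $0$ is $\alpha$.
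\end{proof}

The linear dependence on $N$ in Theorem \ref{thm:var} is also necessary. The product of $N$ copies of the tripod map above has order $\frac32$ and $2N$ variables.

Proposition \ref{prop:low} holds for every CAT(0) target of dimension at most two. For example, consider the cone over any metric graph of girth at least $2\pi$. Every homogeneous harmonic map into it of order less than $\alpha_2$ is a map of two variables.

Our results do not decide whether the whole set $\mathcal O_n(W)$ is discrete in every dimension. Concerning its smallest element above $1$, they suggest the following.

\begin{question}
Does $\mathcal O_n(W)$ avoid the interval $(1,1+\frac1h)$ for all $n$ and all $W$?
\end{question}

The first open case is $A_2$. By Proposition \ref{prop:two}, Proposition \ref{prop:low} and \eqref{eq:linear}, a homogeneous counterexample of this type would have three or four variables and order in $[\alpha_2,\frac43)$. For each fixed $W$, Theorem \ref{thm:var} reduces the question to finitely many domain dimensions.

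\begin{thebibliography}{99}

\bibitem{BD} C. Breiner and B. K. Dees, \emph{On the possible orders of harmonic maps into Euclidean buildings}, arXiv:2604.16608.

\bibitem{BDM} C. Breiner, B. K. Dees and C. Mese, \emph{Harmonic maps into Euclidean buildings and non-Archimedean superrigidity}, arXiv:2408.02783.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Harmonic functions on manifolds}, Ann. of Math. 146 (1997), 725--747.

\bibitem{DGS} P. Delsarte, J. M. Goethals and J. J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata 6 (1977), 363--388.

\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Fu} B. Fuglede, \emph{The Dirichlet problem for harmonic maps from Riemannian polyhedra to spaces of upper bounded curvature}, Trans. Amer. Math. Soc. 357 (2005), 757--792.

\bibitem{GS} M. Gromov and R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES 76 (1992), 165--246.

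\bibitem{Hino} M. Hino, \emph{Upper estimate of martingale dimension for self-similar fractals}, Probab. Theory Related Fields 156 (2013), 739--793.

\bibitem{Hum} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{KNPS} L. Katzarkov, A. Noll, P. Pandit and C. Simpson, \emph{Harmonic maps to buildings and singular perturbation theory}, Comm. Math. Phys. 336 (2015), 853--903.

\bibitem{Ki} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994), 113--123.

\bibitem{Kl} B. Kleiner, \emph{The local structure of length spaces with curvature bounded above}, Math. Z. 231 (1999), 409--456.

\bibitem{KL} B. Kleiner and B. Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES 86 (1997), 115--197.

\bibitem{KS} N. Korevaar and R. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993), 561--659.

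\bibitem{Li} P. Li, \emph{Harmonic sections of polynomial growth}, Math. Res. Lett. 4 (1997), 35--44.

\bibitem{OV} R. Ognibene and B. Velichkov, \emph{Structure of the free interfaces near triple junction singularities in harmonic maps and optimal partition problems}, arXiv:2412.00781.

\bibitem{Serre} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

\bibitem{ST} N. Soave and S. Terracini, \emph{Liouville theorems and $1$-dimensional symmetry for solutions of an elliptic system modelling phase separation}, Adv. Math. 279 (2015), 29--66.

\bibitem{St} S. Stanbury, \emph{Regularity of $Q$-valued $C^1$ harmonic functions with applications to stable minimal hypersurfaces}, arXiv:2611.14409.

\bibitem{Sun} X. Sun, \emph{Regularity of harmonic maps to trees}, Amer. J. Math. 125 (2003), 737--771.

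\end{thebibliography}

\end{document}
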